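# Bulk and boundary energy of the Ginzburg–Landau model with variable magnetic field in the whole mixed phase

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

Let $\Omega\subset\mathbb R^2$ be bounded, smooth and simply connected. Let $E_{\rm g}(\kappa,H)$ be the minimum of
$$\int_\Omega |(\nabla-i\kappa H\mathbf A)\psi|^2+\frac{\kappa^2}2(1-|\psi|^2)^2+\kappa^2H^2|\operatorname{curl}\mathbf A-B_0|^2 .$$
Write $h=\kappa H$ and $L=\ln(\kappa/H)$. We let $\kappa\to\infty$ in the regime
$$\frac{\ln\kappa}{\kappa}\ll H\ll\kappa ,\tag{1}$$
in which $1\ll L\ll h$. With $A_0=\frac12(-x_2,x_1)$, the bulk energy function is
$$\hat f(t)=\lim_{p\to\infty}\frac1{p^2}\inf_u\int_{(0,p)^2}t|(\nabla-iA_0)u|^2+\tfrac12(1-|u|^2)^2 .$$
It is nondecreasing, and the limit is the same for free, Dirichlet and magnetic-periodic ($p^2\in2\pi\mathbb N$) boundary conditions [1, §2].

**Best previous results.** For smooth $B_0$ that vanishes non-degenerately, and for $c\kappa^{1/3}\le H\ll\kappa$, Attar [1, Theorem 1.1] proved
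$$E_{\rm g}=\kappa^2\int_\Omega\hat f\Big(\frac H\kappa|B_0|\Big)+o(hL).$$
He left open the extension to the range (1), which was known for constant fields [2]. Other work on variable fields [3, 4, 5] treats $H\gtrsim\kappa$.

For constant fields, the most precise result I know is that of Sandier and Serfaty [6]. It computes $E_{\rm g}$ up to $o(h)$ in terms of an obstacle problem and their renormalized energy $W$. For a disc, with $B_0=1$ and $H=1$, it reads
$$E_{\rm g}=|\Omega|\,\kappa\big(\tfrac12\ln\kappa+c_*\big)+o(\kappa),\qquad c_*=2\min_{\mathcal A_1}W+\frac\gamma\pi ,\tag{2}$$
where $\gamma$ is the Bethuel–Brezis–Hélein core constant. By the recent preprint [7], the minimum of $W$ is its value on the triangular lattice, approximately $-0.2011$. Our proofs do not use [7].

**Theorem.** *Let $B_0\in C^2(\overline\Omega)$ be arbitrary. In the regime (1),*
$$E_{\rm g}=\kappa^2\int_\Omega\hat f\Big(\frac H\kappa|B_0|\Big)-\frac{h^{1/2}L^{3/2}}{3\sqrt2}\Big(\int_{\partial\Omega}|B_0|^{1/2}ds+o(1)\Big)+O\big(h^{3/4}L^{1/2}\ln h\big).$$
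*If $B_0$ is constant, the last error term is absent.*

**Corollary.** *Under the same assumptions,*
$$E_{\rm g}=\frac h2\int_\Omega|B_0|\ln\frac{\kappa}{H|B_0|}+c_*h\int_\Omega|B_0|-\frac{h^{1/2}L^{3/2}}{3\sqrt2}\int_{\partial\Omega}|B_0|^{1/2}ds+o\big(h+h^{1/2}L^{3/2}\big).$$

**What is new.**

1. Attar's formula holds in the whole range (1), with no assumption on the zero set of $B_0$. The lower end of the range is optimal (§9).
2. The remainder gains a power. In Attar's range it is $O(h^{3/4}\ln^{3/2}\kappa)$ instead of $o(hL)$. The Corollary identifies the next-order terms for variable fields.
3. For constant fields, we identify the boundary energy throughout (1). For $h\ll L^3$ this term is implicit in the obstacle problem of [6]. For $h\gg L^3$ it is smaller than the error $o(h)$ of [6].

For non-constant fields, the Theorem separates the boundary term from the last error term only when $h^{1/4}\ln h\ll L$.

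**Method.** We subtract the leading cost of each vortex from the energy and glue configurations at a cost controlled by what remains. This builds on the ball construction of Jerrard and Sandier, its localization in [8], and the idea of screening in [6, 9]. We then compare with periodic minimizers, transported by almost conformal maps whose Jacobian is the magnetic field.

## 2. Notation

Replacing $(B_0,H)$ by $(B_0/c,cH)$, and conjugating if necessary, we assume $|B_0|\le1$. In the *constant case* we assume $B_0=1$, since $B_0=0$ is trivial. Extend $B_0$ to the plane with bounded $C^2$ norm. Put
$$\varepsilon=\sqrt{H/\kappa},\quad \Lambda=\ln\frac1\varepsilon=\frac L2,\quad w=\sqrt\Lambda,\quad\lambda=\Lambda-20\ln\Lambda,\quad \Sigma=h^{1/2}\Lambda^{3/2}.$$
Let $\mathcal R=h^{3/4}w\ln h$ in the general case, and $\mathcal R=0$ in the constant case. Both $\Sigma$ and $\mathcal R$ are $o(h\Lambda)$.

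Set $\Omega_h=\sqrt h\,\Omega$, $B(x)=B_0(x/\sqrt h)$ and $d_\Omega=\operatorname{dist}(\cdot,\Omega_h^c)$. With $D=\nabla-iA$, define
$$e=|Du|^2+\frac{(1-|u|^2)^2}{2\varepsilon^2},\qquad E(u,A;S)=\int_Se .$$
We omit $A$ when it is clear. Rescaling gives
$$E_{\rm g}=\min\Big\{E(u,A;\Omega_h)+h\int_{\Omega_h}|\operatorname{curl}A-B|^2\Big\}.$$
The function $f(t)=t^{-2}\hat f(t^2)$ is nonincreasing. Put $F(\beta)=|\beta|f(\varepsilon\sqrt{|\beta|})$ and $F(0)=0$. It suffices to prove, for each fixed $\eta\in(0,1)$,
$$\Big|E_{\rm g}-\int_{\Omega_h}F(B)+\frac23\Sigma\int_{\partial\Omega}|B_0|^{1/2}\Big|\le (C\sqrt\eta+o(1))\Sigma+C\mathcal R.\tag{3}$$
Constants $C$ depend only on $\Omega$ and $B_0$. The terms $o(\cdot)$, and how large $\kappa$ must be, may depend on $\eta$. We write $S^r$ for the $r$-neighbourhood of a set $S$.

All order parameters satisfy $|u|\le1$. In §§3–5, $A$ is a continuous potential whose field $b=\operatorname{curl}A$ satisfies $|b|\le C$. We use the truncated current and vorticity
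$$\tilde u=\frac{u}{\max(|u|,1/2)},\qquad j=\operatorname{Im}(\bar{\tilde u}D\tilde u),\qquad \mu=b+\operatorname{curl}j .$$
Since $\mu=2\operatorname{Im}(\overline{D_1\tilde u}\,D_2\tilde u)+b(1-|\tilde u|^2)$, the vorticity vanishes a.e. on $\{|u|\ge1/2\}$. Moreover,
$$|\mu|\le Ce,\qquad |j|\le2\sqrt e,\qquad |j|\le\sqrt e+C\varepsilon e.\tag{4}$$

## 3. Subtracting the cost of the vortices

We use the ball construction in the form [8, Proposition 2.1], with $r=\Lambda^{-6}$ and $\overline C=\Lambda^{13}$. It gives the following.

> Suppose $E(u;\mathbb D)\le\Lambda^{12}$ on a unit disc $\mathbb D$. Then the part of $\{|u|<1/2\}$ in the concentric disc of radius $0.9$ is covered by finitely many disjoint closed discs $V_i\subset\mathbb D$ of total radius at most $\Lambda^{-6}$. With $d_i=\deg(u,\partial V_i)$, they satisfy
> $$E(u;V_i)\ge2\pi|d_i|(\Lambda-19\ln\Lambda-C)\ge 2\pi|d_i|(\lambda+2).$$

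The bounded magnetic term in [8] has been absorbed in $C$.

**Lemma 1.** *Let $O$ be bounded and open, and let $u,A$ be $C^1$ on $O^3$. There are $\nu\in L^1(O)$, $k\in L^1(O;\mathbb R^2)$ and a finite union $V$ of closed discs such that:*

1. *$\mu=\nu+\operatorname{curl}k$ in $O$;*
2. *$e-\lambda|\nu|\ge e/\Lambda$ on $O$, and $e-\lambda|\nu|\ge(1-1/\Lambda)e$ on $O\setminus V$;*
3. *$\int_S|k|\le\Lambda^{-4}\int_{S^3}e$ for every measurable $S\subset O$;*
4. *the discs of $V$ that meet any given unit disc have total radius at most $C\Lambda^{-6}$.*

*Proof.* A function $\phi\in L^1$ with zero integral, supported in a disc of radius $r$, is the curl of a field supported in that disc with $L^1$ norm at most $r\|\phi\|_1$. If the centre is $0$, take $-x^\perp\int_1^\infty\phi(tx)\,t\,dt$.

Choose a periodic partition of unity $(\theta_z)_{z\in\mathbb Z^2}$, with $\theta_z$ supported within distance $0.9$ of $z$. Consider the unit discs $\mathbb D_z$ centred at $z$ that meet $O$, and let $E_z=E(u;\mathbb D_z)$. We claim that
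$$\theta_z\mu=\nu_z+\operatorname{curl}k_z+\phi_z,\qquad \|k_z\|_1+\|\phi_z\|_1\le C\Lambda^{-6}E_z,$$
with all terms supported in $\mathbb D_z$.

If $E_z>\Lambda^{12}$, take $\nu_z=0$, $k_z=\theta_zj$ and $\phi_z=\theta_zb-\nabla^\perp\theta_z\cdot j$. The norms are at most $C(1+\sqrt{E_z})\le C\Lambda^{-6}E_z$.

Otherwise use the discs $V_i$ above. As $\int_{V_i}\mu=2\pi d_i$, we can write
$$\mu\mathbf 1_{V_i}=\frac{2\pi d_i}{E(u;V_i)}\,e\mathbf 1_{V_i}+\operatorname{curl}k_i,\qquad\|k_i\|_1\le C\Lambda^{-6}E(u;V_i).$$
Summing over $i$ and multiplying by $\theta_z$ proves the claim, with $|\nu_z|\le\theta_ze\mathbf 1_{\cup V_i}/(\lambda+2)$.

Finally, write $\phi_z=c_ze\mathbf 1_{\mathbb D_z}+\operatorname{curl}k'_z$, where $|c_z|\le C\Lambda^{-6}$ and $\|k_z'\|_1\le C\Lambda^{-6}E_z$. Sum over $z$, and let $V$ be the union of all the discs $V_i$. Then $|\nu|\le e\mathbf 1_V/(\lambda+2)+C\Lambda^{-6}e$, and all four assertions follow. ∎

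We call $(\nu,k,V)$ a *decomposition* of $u$ on $O$. Put $\rho_u=e\mathbf 1_{O\setminus V}+\Lambda|k|$. Then
$$\int_S\rho_u\le3\int_{S^3}(e-\lambda|\nu|)\qquad\text{if }S^3\subset O.\tag{5}$$

## 4. Gluing

An *$s$-triangle* is a triangle whose vertices are within $s/10$ of those of an equilateral triangle of side $s$. A subscript $\mathrm t$ denotes a tangential component.

**Lemma 2.** *Let $T$ be an $s$-triangle with $s\ge w$, and let $g\in H^1(\partial T)$ with $|g|\le1$. Assume that $|g|=1$ or that $s=w$. Put*
$$y=s\int_{\partial T}|D_{\rm t}g|^2+\frac{(1-|g|^2)^2}{2\varepsilon^2},\qquad I=\int_{\partial T}j_{\rm t}(g),$$
$$N=2+s^2\|b\|_{L^\infty(T)}+\sqrt y,\qquad J=y+\Lambda+N\ln(sN).$$
*Then $g$ has an extension $v$ with*
$$E(v;T)\le\lambda\int_T\Big|b+\frac I{|T|}\Big|+CJ,\qquad\int_T|Dv|\le Cs\sqrt J .$$

*Proof.* Note that $|I|\le C\sqrt y$.

*Step 1: $|g|=1$.* The function $m=b+I/|T|$ has integral $2\pi\deg g$. Choose $c\in(0,2\pi/|T|]$ such that $\int_T(m_\pm+c)=2\pi n_\pm$ with integers $n_\pm$. Then $m_\pm+c\le CN/s^2$.

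Draw $n_\pm$ independent points with density $(m_\pm+c)/(2\pi n_\pm)$. Call these points $a_i$, with signs $\sigma_i=\pm1$. Let $r=c_1/N$, where $c_1$ is a small constant. With probability at least $1/2$, the discs of radius $r$ about the $a_i$ are disjoint and contained in $T$.

Let $\omega_a$ be the uniform probability density on the disc of radius $r$ about $a$ if that disc lies in $T$, and $0$ otherwise. For $\phi$ with $\int_T\phi=0$ and $\|\nabla\phi\|_2\le1$, the standard Poincaré and trace inequalities give
$$\Big|\int\omega_a\phi\Big|\le C\sqrt{\ln(s/r)},\qquad\int_T\Big|\int\omega_a\phi-\phi(a)\Big|\,da\le Crs,\qquad\|\phi\|_{L^2(\partial T)}\le C\sqrt s.$$
Let $\|\cdot\|_*$ be the Hilbert seminorm dual to this class of $\phi$. Then $\Xi=2\pi\sum\sigma_i\omega_{a_i}-m$ has $\|\mathbb E\,\Xi\|_*\le C$ and, by independence, variance at most $CN\ln(sN)$. We can therefore fix points whose discs are disjoint and lie in $T$, with $\|\Xi\|_*^2\le CN\ln(sN)$.

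Solve $\Delta\xi=\Xi+I/|T|$ with $\partial_n\xi=j_{\rm t}(g)$. Then $Y=\nabla^\perp\xi$ satisfies $\|Y\|_2^2\le CJ$. Put
$$Y_i=\sigma_i\frac{(x-a_i)^\perp}{|x-a_i|^2}\Big(1-\frac{|x-a_i|^2}{r^2}\Big)_+ .$$
The field $A+Y+\sum Y_i$ has curl $2\pi\sum\sigma_i\delta_{a_i}$ and tangential trace $\partial_{\rm t}\arg g$. It is thus the gradient of a phase $\varphi$, defined modulo $2\pi$, with $e^{i\varphi}=g$ on $\partial T$. Set
$$v=e^{i\varphi}\min\Big(1,\frac{\min_i|x-a_i|}{\min(\varepsilon,r)}\Big).$$

The modulus costs at most $C$ per point, and $\int|v|^2|Y_i|^2\le2\pi\Lambda+C$. The circulation of $Y$ on the circle of radius $t\le r$ about $a_i$ is $O(t^2/r^2)$, so $|\int|v|^2Y_i\cdot Y|\le C$. Hence
$$E(v;T)\le2\pi(n_++n_-)\Lambda+CJ\le\Lambda\int_T|m|+CJ .$$
As $\Lambda-\lambda\le C\ln s$, we may replace $\Lambda$ by $\lambda$. Also $\int|Dv|\le CNr+Cs\|Y\|_2$.

*Step 2: $s=w$ and general $g$.* Cut $\partial T$ into arcs of length between $\varepsilon$ and $2\varepsilon$. On an arc of energy $M$, in a gauge with $A_{\rm t}=0$, both the oscillation of $g$ and $\sup(1-|g|)$ are at most $C\sqrt{\varepsilon M}$.

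At the endpoints of the arcs, let $\hat g$ be a point of $S^1$ nearest to $g$. In between, interpolate geodesically in that gauge. Then
$$\int_{\partial T}|D_{\rm t}\hat g|^2+\varepsilon^{-2}\big(|\hat g-g|^2+|\hat g-\tilde g|^2\big)\le Cy/w .$$
By integration by parts, the circulations of $\hat g$ and $g$ differ by
$$\int_{\partial T}\operatorname{Im}\big(\overline{(\hat g-\tilde g)}\,D_{\rm t}(\hat g+\tilde g)\big)=O(\varepsilon y).$$

Let $\hat v$ be the extension of $\hat g$ from Step 1. Work in a gauge with $|A|\le Cw$ on $T$. Extend $g-\hat g$ radially and cut it off at distance $\varepsilon$ from $\partial T$. The resulting function $z$ satisfies $\int|Dz|^2+\varepsilon^{-2}|z|^2\le C\varepsilon y$. Therefore
$$E(\hat v+z;T)\le(1+\varepsilon)E(\hat v;T)+Cy.$$
Projecting $\hat v+z$ onto the closed unit disc gives $v$. ∎

**Lemma 3.** *Let $S_1,\dots,S_n$, with $n\ge0$, be bounded sets at mutual distances greater than $10w$. Let $u_i$ have a decomposition $(\nu_i,k_i,V_i)$ on $O_i\supset S_i^{5w}$. Put $\rho=\rho_{u_i}$ on $S_i^{5w}$ and $\rho=0$ elsewhere.*

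*Take any equilateral triangulation of side $w$. After moving the vertices within $2w$ of $\bigcup S_i$ by at most $w/10$, there are $v\in H^1_{\rm loc}$ and numbers $I_\gamma=-I_{-\gamma}$ on the oriented edges with the following properties. Let $K_i$ be the union of the closed triangles that meet $S_i$, and call the other triangles free. For a finite union $Z$ of triangles, put*
$$q(Z)=\int_Zb+\sum_{\gamma\subset\partial Z}I_\gamma .$$

**(a)** *$v=u_i$ on $K_i$. If $Z\subset O_i$ and the edges of $\partial Z$ lie in $K_i$, then $q(Z)=\int_Z\nu_i$.*

**(b)** *If $T$ is free and $\sigma b\ge\beta>0$ on $T$, where $\sigma=\pm1$, then*
$$E(v;T)\le\lambda\sigma q(T)+\frac C\beta\int_{T^{3w}}\rho+Cw^2\ln\Lambda .$$

**(c)** *If $\operatorname{dist}(T,\bigcup S_i)>8w$, then $|I_\gamma|\le\pi$ on the edges of $T$, and*
$$E(v;T)\le\lambda\int_T|b|+Cw^2\ln\Lambda,\qquad\int_T|Dv|\le Cw^2\sqrt{\ln\Lambda}.$$

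**(d)** *Arbitrary unimodular values of $v$ can be prescribed at the vertices outside $\bigcup K_i$. On an edge joining two such vertices, $|v|=1$ and $j_{\rm t}(v)$ is a constant of least possible modulus.*

The construction is local, so $A$ need only be defined near the triangles that are used.

*Proof.* *Choice of vertices.* Move the movable vertices independently and uniformly in discs of radius $w/10$. If both ends of an edge $\gamma$ are movable, each point of $\gamma$ has probability density at most $C/w^2$. Call such an edge *good* if it avoids the relevant set $V_i$ and
$$w\int_\gamma\rho\le C\int_{\gamma^w}\rho .$$
By Lemma 1(4), the edge meets $V_i$ with probability at most $Cw\Lambda^{-6}$. By Markov's inequality, for large $C$ it is bad with probability at most $10^{-4}$.

Call a position of a vertex *safe* if, given that position, each incident edge is bad with probability at most $10^{-2}$. Unsafe positions have probability at most $0.06$. Choose the vertices one at a time, each safe and joined by good edges to its previously chosen neighbours. Each step excludes probability at most $0.12$. So the configurations with no bad edge have positive measure.

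Stokes' formula for $\nu_i=b+\operatorname{curl}(j-k_i)$ holds on almost every polygon, by mollification. We may therefore require it on all the polygons in (a). Set $v=u_i$ on $K_i$, and $I_\gamma=\int_\gamma(j-k_i)_{\rm t}$ on the edges of $K_i$. This proves (a).

*The other edges.* On each remaining edge, take the phase of $v$ to have constant covariant derivative of least modulus. Its total covariant increment is then at most $\pi$. Take $|v|=1$, except that within distance $\varepsilon$ of an endpoint $x\in K_i$ we interpolate linearly to $|u_i(x)|$. This interpolation costs
$$C\varepsilon^{-1}(1-|u_i(x)|)^2\le C\int_{\gamma'}e ,$$
where $\gamma'$ is an edge of $K_i$ at $x$. Put $I_\gamma=\int_\gamma j_{\rm t}(v)$ on these edges.

*Free triangles.* Fill each free triangle by Lemma 2. With $\rho_T=\int_{T^{3w}}\rho$, we have
$$y\le C(1+\rho_T),\qquad J\le C(\rho_T+w^2\ln\Lambda),\qquad\Big|\int_Tb+I-q(T)\Big|\le C\rho_T/\Lambda .$$
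When $\rho_T=0$ this gives (c), because $\lambda\le w^2$. For (b), use
$$\int_T\Big|b+\frac I{|T|}\Big|\le\sigma\Big(\int_Tb+I\Big)+2(|I|-\beta|T|)_+ .$$
Since $|T|\ge c\Lambda$, we have $\Lambda(|I|-\beta|T|)_+\le C\Lambda+\Lambda(C\sqrt{\rho_T}-c\beta\Lambda)_+\le C\Lambda+C\rho_T/\beta$. ∎

**Lemma 4.** *For small $\varepsilon$, $|f(\varepsilon)-\Lambda|\le C\ln\Lambda$. Consequently,*
$$|F(\beta)-\lambda\beta|\le C\beta\ln(\Lambda/\beta)\qquad(0<\beta\le2).\tag{6}$$

*Proof.* The upper bound on $f$ is Lemma 3(c) with $n=0$ and $b=1$.

For the lower bound, decompose a magnetic-periodic minimizer on a large square. For a 1-Lipschitz cutoff $\chi$ of that square,
$$\int\chi e\ge\lambda\int\chi\nu=\lambda\int\chi-\lambda\int\nabla^\perp\chi\cdot(j-k).$$
For a fixed period, the last term is of the order of the perimeter. Letting first the square and then the period grow gives $f(\varepsilon)\ge\lambda$.

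Applying these bounds with $\varepsilon\sqrt\beta$ in place of $\varepsilon$ gives (6). ∎

## 5. The energy of a cell

Let $Q$ be bounded and open, and let $d=\operatorname{dist}(\cdot,Q^c)$. We call $Q$ a *cell* for $A$ if the following hold for some $P,\beta>0$, $\sigma=\pm1$ and $\tau_1,\tau_2\in(0,1]$:

- $|\{x\in Q:t\le d(x)\le t'\}|\le P(t'-t)$ whenever $0\le t<t'$.
- On a simply connected neighbourhood of $\overline Q$, the potential $A$ is $C^1$, and there is a $C^2$ diffeomorphism $\Phi$ onto its image with $\det\nabla\Phi=b$.
- On $Q$, we have $\beta\le\sigma b\le(1+\tau_1)\beta\le2$, and the ratio of the singular values of $\nabla\Phi$ is at most $1+\tau_2$.

Define
$$\delta=\beta\big[\tau_1\ln(\Lambda/\beta)+\tau_2(\Lambda+|\ln\beta|)\big],\qquad X=\beta\ln(\Lambda/\beta)+\delta,$$
$$M(Q)=\int_Q\big(F(b)-\lambda|b|\big),\qquad \operatorname{err}(Q)=\delta|Q|+wPX/\beta .$$
For a function $u$ with a decomposition, put $G_u=e-\lambda\sigma\nu\ge0$.

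**Lemma 5.** *On a cell there are a random function $U\in C^1(\overline Q)$ and a random number $m_U$ such that:*

1. *$|\mathbb E\,e(U)-F(b)|\le C\delta$ and $\mathbb E\,\mu(U)=b$ on $Q$;*
2. *$E(v;Q)\ge m_U$ whenever $v-U\in H^1_0(Q)$, and $\mathbb E\,m_U\ge\int_QF(b)-C\delta|Q|$.*

*Proof.* Let $\varepsilon_1=\varepsilon\sqrt{(1+\tau_1)\beta}$. Let $f_p(t)$ be the minimal mean energy with potential $A_0$, parameter $t$ in place of $\varepsilon$, and magnetic period $p$. Choose $p>\operatorname{diam}\Phi(Q)$ so large that $|f_p-f|\le\tau_1$ at the three points $\varepsilon_1$, $2\varepsilon_1$ and $\varepsilon\sqrt\beta$.

Let $u_p$ be a minimizer for $\varepsilon_1$, and let $\Pi$ be its mean potential energy. Using $u_p$ as a test function for $2\varepsilon_1$, and then Lemma 4, we get
$$\tfrac34\Pi\le f_p(\varepsilon_1)-f_p(2\varepsilon_1)\le C\ln(\Lambda/\beta).$$
Using it as a test function for $\varepsilon\sqrt\beta$, and the monotonicity of $f$, we get
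$$f_p(\varepsilon_1)-\tau_1\le f(\varepsilon\sqrt{|b|})\le f_p(\varepsilon_1)+\tau_1(\Pi+1).\tag{7}$$

Let $\xi$ be uniform in a period square. The pullback of $A_0$ by $\Phi+\xi$ has curl $b$, so it equals $A-\nabla\varphi$ for some $\varphi$. Put $U=e^{i\varphi}u_p(\Phi+\xi)$.

Under this change of variables:

- the vorticity is multiplied by $b$;
- the kinetic density is multiplied by a factor between $|b|/(1+\tau_2)$ and $|b|(1+\tau_2)$;
- the potential density is multiplied by a factor between $|b|$ and $|b|(1+\tau_1)$.

Averaging over $\xi$ and using (7) proves assertion 1.

Any modification of $u_p$ inside $\Phi(Q)+\xi$ extends periodically, so it cannot lower the energy. Hence assertion 2 holds with $m_U$ equal to $(1+\tau_2)^{-1}$ times the energy of $u_p$ in $\Phi(Q)+\xi$. ∎

Decompose $U$ on $\{d>3\}$. For any band $\mathcal S=\{t\le d<t'\}$ with $2w\le t<t'\le\infty$, we claim that
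$$\Big|\mathbb E\int_{\mathcal S}G_U-\int_{\mathcal S}\big(F(b)-\lambda|b|\big)\Big|\le C\delta|\mathcal S|+CXP.\tag{8}$$
Indeed, squeeze $\mathbf 1_{\mathcal S}$ between two 1-Lipschitz cutoffs $\chi$ that are functions of $d$. By Lemma 1,
$$\Big|\int\chi G_U-\int\chi(e-\lambda\sigma\mu)\Big|\le\Lambda^{-3}\int_{(\operatorname{supp}\nabla\chi)^3}e .$$
Now (8) follows from $G_U\ge0$, Lemma 5 and (6).

This argument bounds $\int_{\mathcal S}G_U$ on both sides by measurable functions of $U$. Expectations of $\int_{\mathcal S}G_U$ always refer to these bounds, so no measurable choice of decomposition is needed. For a band of width $Cw$, (6) and (8) give $\mathbb E\int_{\mathcal S}G_U\le CXwP$.

**Proposition 6.** *Let $Q$ be a cell.*

**(Upper bound.)** *There is a realization of $U$ with the following property. Apply Lemma 3 with $U$ on $S=\{d\ge20w\}$, any other sets $S_i$ being at distance more than $8w$ from $Q$. If $Z_Q$ is the union of the triangles contained in $Q$, then*
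$$E(v;Z_Q)\le\lambda\int_{Z_Q}|b|+M(Q)+C\operatorname{err}(Q).$$

**(Lower bound.)** *If $u$ has a decomposition on an open set containing $Q$, then*
$$\int_QG_u\ge M(Q)-C\operatorname{err}(Q).$$

*Proof.* *Upper bound.* There are at most $CP/w$ free triangles in $Z_Q$ and at most $CP/w$ edges in $\partial Z_Q$. These edges satisfy $|I_\gamma|\le\pi$. Summing (a) and (b) of Lemma 3 and using (5) gives
$$E(v;Z_Q)\le\lambda\int_{Z_Q}|b|+\int_{\{d\ge2w\}}G_U+\frac C\beta\int_{\{2w\le d<30w\}}G_U+CwP\ln\Lambda .$$
The last three terms do not depend on the triangulation. By (6) and (8), their expectation is at most $M(Q)+C\operatorname{err}(Q)$. Choose $U$ accordingly.

*Lower bound.* For integers $m\ge0$, put $t_m=100mw$ and $a_m=\int_{Q\cap\{t_m\le d<t_{m+1}\}}G_u\ge0$. Apply Lemma 3 with
$$u\ \text{ on }\ S_1=\{d\ge t_m+70w\},\qquad U\ \text{ on }\ S_2=\{t_m+20w\le d\le t_m+30w\}.$$
Let $Z$ be the union of the triangles contained in $\{d>t_m+30w\}$. It contains $K_1$ and $\{d\ge t_{m+1}\}$. Its boundary edges lie in $K_2$, so $q(Z)=\int_Z\nu_U$.

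The function equal to $v$ on $Z$ and to $U$ elsewhere is admissible in Lemma 5(2). Summing (a) and (b) over $Z$ and using (5), we obtain
$$m_U\le E(U;Q)-\int_ZG_U+\int_{K_1}G_u+\frac C\beta\int_{\{t_m+20w\le d<t_m+80w\}}(G_u+G_U)+CwP\ln\Lambda .$$
Replace $\int_ZG_U$ by $\int_{\{d\ge t_{m+1}\}}G_U$, and $\int_{K_1}G_u$ by $\sum_{n\ge m}a_n$. Then take expectations, using Lemma 5, (6) and (8). With $\Gamma=C/\beta\ge2$, the result is
$$\Gamma a_m+\sum_{n>m}a_n\ge M(Q)-C(m+1)XwP-C\operatorname{err}(Q).$$

Average these inequalities with the weights $\pi_m=\Gamma^{-1}(1-\Gamma^{-1})^m$, which sum to $1$. The coefficient of $a_n$ becomes $\Gamma\pi_n+\sum_{m<n}\pi_m=1$. Also $\sum(m+1)\pi_m=\Gamma$, and $\Gamma XwP\le C\operatorname{err}(Q)$. Hence $\sum a_n\ge M(Q)-C\operatorname{err}(Q)$. ∎

## 6. Choice of cells

In this section, $A$ is any potential that is $C^1$ and satisfies $\operatorname{curl}A=B$ near the cells.

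**Constant case.** Use the single cell $Q=\{d_\Omega>2w/\eta\}$, with $\Phi=\mathrm{id}$ and $\tau_1=\tau_2=h^{-2}$. We may take $P=C\sqrt h$, because the normal map from $\partial\Omega_h$ covers every level set of $d_\Omega$ and has bounded Jacobian. Then $\operatorname{err}(Q)=o(\Sigma)$. The set $\mathcal N=\Omega_h\setminus Q$ satisfies $|\mathcal N^{2w}|\ln\Lambda=o(\Sigma)$.

**General case.** Let $R$ be the least multiple of $w$ with $R\ge h^{1/4}$. Then $R=w$ or $R\le2h^{1/4}$. Take a *coarse* equilateral triangulation of side $R$, subdivided into triangles of side $w$.

A coarse triangle contained in $\{d_\Omega>2w/\eta\}$ is *strong* if $|B|\ge w/R$ on it, and *weak* otherwise. On a weak triangle, $|B|\le Cw/R$. The cells will be the nonempty sets
$$Q=\{x\in\Delta:\operatorname{dist}(x,\partial\Delta)>w\},\qquad\Delta\text{ strong}.$$
Such sets exist only if $R\le2h^{1/4}$. Let $\mathcal N$ be the part of $\Omega_h$ outside the cells and the weak triangles. Then
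$$|\mathcal N^{2w}|\le C\sqrt h\,(R+w/\eta)+Chw/R\le Ch^{3/4}w.$$

We check that each $Q$ is a cell. Put $\beta=\min_\Delta|B|$ and $\tau=1/(R\beta)\le1/w$, and centre $\Delta$ at $0$. Since $|\nabla B|\le CR^{-2}$ and $|\nabla^2B|\le CR^{-4}$, on the square $(-2R,2R)^2$ we have
$$|B(x)|=|B(0)|e^{\alpha\cdot x+\omega(x)},\qquad R|\alpha|\le C\tau,\qquad|\omega|+R|\nabla\omega|\le C\tau^2 .$$

Let $\Psi$ be holomorphic with $\Psi'(z)=|B(0)|^{1/2}e^{(\alpha_1-i\alpha_2)z/2}$. It is injective on $\{|z|<10R\}$, because $\operatorname{Re}\Psi'>0$ there. Define $\Theta(x)=(\Theta_1(x),x_2)$ by
$$\int_0^{\Theta_1(x)}e^{\alpha_1s}\,ds=\int_0^{x_1}e^{\alpha_1s+\omega(s,x_2)}\,ds .$$
Differentiating gives $\nabla\Theta=\mathrm{Id}+O(\tau^2)$ and $\det\nabla(\Psi\circ\Theta)=|B|$. Take $\Phi=\Psi\circ\Theta$, composed with a reflection if $B<0$.

Thus $Q$ is a cell with $\tau_1=C\tau$, $\tau_2=C\tau^2$ and $P=CR$. It follows that $\delta\le C(w/R)\ln h\le C\beta\ln h$ and $\operatorname{err}(Q)\le CwR\ln h$. There are at most $Ch/R^2$ cells.

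In both cases, using (6) on $\mathcal N$ and on the weak triangles, we conclude that
$$\sum_Q\operatorname{err}(Q)+|\mathcal N^{2w}|\ln\Lambda+\Big|\sum_QM(Q)-\int_{\Omega_h}\big(F(B)-\lambda|B|\big)\Big|\le C\mathcal R+o(\Sigma).\tag{9}$$

## 7. Upper bound in (3)

We introduce a boundary current that removes the vortices from a layer of width of order $w$:
$$\phi=\operatorname{sgn}(B)\big(\sqrt{|B|}-\eta-|B|\,d_\Omega/w\big)_+,\qquad j_*=w\,\phi\,\nabla^\perp d_\Omega .$$
This field is Lipschitz in $\Omega_h$ and supported in $\{d_\Omega\le w/\eta\}$. On that layer,
$$B_*:=B+\operatorname{curl}j_*=B\,\mathbf 1_{\{\phi=0\}}+o(1),$$
and $B_*=B$ elsewhere.

At a boundary point with $|B_0|=\beta>\eta^2$, put $c=\sqrt\beta-\eta$. Then
$$\int_0^{c/\beta}\big[(c-\beta t)^2-\beta\big]dt=\frac{c^3}{3\beta}-c\le-\frac23c .$$
Integrating in boundary coordinates, with $t=d_\Omega/w$, gives
$$\lambda\int_{\Omega_h}(|B_*|-|B|)+\int_{\Omega_h}|j_*|^2\le\Sigma\Big(-\frac23\int_{\partial\Omega}|B_0|^{1/2}+C\eta+o(1)\Big).\tag{10}$$

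Let $A_*$ be the Biot–Savart potential of $B_*\mathbf 1_{\Omega_h}$. Apply Lemma 3 for $A_*$, using in each cell the realization from Proposition 6.

In the general case, use (d) to make $|v|=1$ and $|j_{\rm t}(v)|\le\pi/R$ along every coarse edge. Then replace $v$ inside each weak triangle $\Delta$ by the extension from Lemma 2 with $s=R$. There $y\le C$ and $N\le CwR$, so
$$E(v,A_*;\Delta)\le\lambda\int_\Delta|B|+CwR\ln h .$$
These errors sum to at most $C\mathcal R$.

Every small triangle that meets $\Omega_h$, and lies neither in a set $Z_Q$ nor in a weak triangle, is contained in $\mathcal N^{2w}$ and satisfies (c). By Proposition 6 and (9),
$$E(v,A_*;\Omega_h)\le\int_{\Omega_h}F(B)+\lambda\int_{\Omega_h}(|B_*|-|B|)+C\mathcal R+o(\Sigma).$$

The potential $A_*-j_*$ has curl $B$ in $\Omega_h$, so it has no magnetic energy. Hence
$$E_{\rm g}\le E(v,A_*;\Omega_h)+\int|j_*|^2+2\int|j_*|\,|(\nabla-iA_*)v| .$$
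By the $L^1$ bound in (c), the last term is at most $C\eta^{-1}w^2\sqrt{h\ln\Lambda}=o(\Sigma)$. Together with (10), this proves the upper bound in (3).

In particular $E_{\rm g}\le Ch\Lambda$. In the constant case, $E_{\rm g}\le(1+o(1))\Lambda|\Omega_h|$.

## 8. Lower bound in (3)

Let $(u,A)$ be a minimizer in the Coulomb gauge. It is standard that $|u|\le1$ and $u\in C^1(\Omega_h)$. Write $A=A_B+a$, where $A_B$ is the Coulomb potential of $B$, and put
$$\mathcal M=1+h\int_{\Omega_h}|\operatorname{curl}a|^2\le Ch\Lambda .$$
Apply the div–curl estimate and an $H^1$ extension on the fixed domain $\Omega$, and then rescale. This extends $a$ to the plane with
$$\|a\|_2^2+h\|\nabla a\|_2^2\le C\mathcal M .$$

### Step 1: smoothing the induced potential

We replace $a$ by a smooth field $a'$, and write $A'=A_B+a'$ and $b'=\operatorname{curl}A'$.

*General case.* Replace $a$ by its mean on each coarse triangle of the plane, and mollify at radius $w/2$. The resulting $a'$ is constant near each cell, so §6 applies to $A'$.

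By Poincaré's inequality, on a coarse triangle $\Delta$ we have
$$|\nabla a'|\le Cw^{-1}\|\nabla a\|_{L^2(\Delta^{2R})}\le C,$$
and $\nabla a'$ vanishes outside a subset of $\Delta$ of area $CwR$. Therefore
$$|b'|\le C,\qquad\|b'-B\|_{L^1(\Omega_h)}\le C\sqrt{\mathcal M},\qquad\|a-a'\|_2\le CR\sqrt{\mathcal M/h}.$$
Since $R^2\Lambda+\Lambda^2=o(\Sigma)$, it follows that
$$E(u,A';\Omega_h)-E(u,A;\Omega_h)+\lambda\|b'-B\|_{L^1(\Omega_h)}\le C(R\sqrt\Lambda+\Lambda)\sqrt{\mathcal M}=o(\sqrt{\Sigma\mathcal M}).\tag{11}$$

*Constant case.* Mollify $a$ at radius $\ell=\eta^{-1}(h\Lambda)^{1/4}$. With $\tau=\ell^{-1}\sqrt{\mathcal M/h}=o(1)$, we have
$$|a'|\le C\ell,\qquad|\nabla a'|\le C\tau,\qquad|\nabla^2a'|\le C\tau/\ell,\qquad\|a-a'\|_{H^1}\le C\ell\sqrt{\mathcal M/h}.$$

We construct $\Phi$ by Moser's method [10]. Put $b_t=1+t\operatorname{curl}a'$ for $0\le t\le1$. The velocity field $Y_t=(a')^\perp/b_t$ satisfies $\partial_tb_t+\operatorname{div}(b_tY_t)=0$ and $|\nabla Y_t|\le C\tau$. The inverse $\Phi$ of its time-one flow therefore satisfies $\det\nabla\Phi=b'$ and $|\nabla\Phi-\mathrm{Id}|\le C\tau$.

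So $Q$ is a cell for $A'$, with $\tau_1=\tau_2=C\tau$. Since $F(\beta)$ is nondecreasing and $F(\beta)/\beta$ is nonincreasing, $|F(b')-F(1)|\le C\tau\Lambda$. Hence the changes in $M(Q)$ and $\operatorname{err}(Q)$ relative to §6, and also $\lambda\|b'-1\|_{L^1(\Omega_h)}$, are at most
$$C\tau\Lambda h+o(\Sigma)=C\eta\sqrt{\Sigma\mathcal M}+o(\Sigma).\tag{12}$$
The change in the energy itself is estimated in Step 4.

### Step 2: a multiplier

Put $t=(d_\Omega-4)_+/w$ and $\beta_1=\eta^{-1}\sqrt{\Lambda/h}$. Define
$$\zeta=\zeta_1\zeta_2,\qquad\zeta_1=1-\big(1-t\sqrt{|B|+\eta}\big)_+^2,\qquad\zeta_2=\frac{B}{\max(|B|,\beta_1)} .$$
Then $|\zeta|\le1$ and $|\nabla\zeta|\le1$, and $\zeta$ is supported in $\{d_\Omega\ge4\}$. Since $\beta_1=o(w/R)$, we have $\zeta=\operatorname{sgn}B$ on the 4-neighbourhood of each cell.

For $s>0$ we have $\int_0^\infty2s^2(1-st)_+^2\,dt=\frac23s$. Boundary coordinates therefore give
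$$\Lambda\int_{\Omega_h}|B|(1-\zeta_1)+\frac{\Lambda^2}4\int_{\Omega_h}|\nabla\zeta_1|^2\le\Sigma\Big(\frac23\int_{\partial\Omega}\sqrt{|B_0|+\eta}+o(1)\Big).$$

Next,
$$\Lambda\int_{\Omega_h}(|B|-\zeta_2B)\le\eta^{-1}\Sigma\,\big|\{x\in\Omega:0<|B_0|<\beta_1\}\big|=o(\Sigma).$$
Testing $\Delta B$ against the truncation of $B$ at $\pm s$ gives
$$\int_{\Omega_h\cap\{|B|<s\}}|\nabla B|^2\le Cs.\tag{13}$$
Hence $\Lambda^2\int_{\Omega_h}|\nabla\zeta_2|^2\le C\Lambda^2/\beta_1=C\eta\Sigma$. Combining these estimates,
$$\Lambda\int_{\Omega_h}(|B|-\zeta B)+\frac{\Lambda^2}4\int|\nabla\zeta|^2\le\Sigma\Big(\frac23\int_{\partial\Omega}|B_0|^{1/2}+C\sqrt\eta+o(1)\Big).\tag{14}$$

We also need a bound on local suprema of $\nabla\zeta$. We have
$$\sup_{|z-x|\le1}|\nabla\zeta_2(z)|\le\beta_1^{-1}\big(|\nabla B(x)|+C/h\big)\mathbf 1_{\{|B(x)|<2\beta_1\}} .$$
Moreover $|\nabla\zeta_1|\le C/w$, and $\nabla\zeta_1$ is supported in a layer of width $Cw/\sqrt\eta$. With (13), this yields
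$$\int\sup_{|z-x|\le1}|\nabla\zeta(z)|^2\,dx\le C\eta^{-1}\sqrt{h/\Lambda}.\tag{15}$$

### Step 3: the main inequality

Decompose $(u,A')$ on $\{d_\Omega>3\}$, and extend $\nu$ and $k$ by zero. From now on, $e$ and $j$ refer to $(u,A')$. Testing $\nu=b'+\operatorname{curl}(j-k)$ against $\zeta$ gives
$$E(u,A';\Omega_h)=\lambda\int\zeta b'-\lambda\int\nabla^\perp\zeta\cdot(j-k)+\int_{\Omega_h}(e-\lambda\zeta\nu).\tag{16}$$

Let $\Omega'$ be the complement of the cells in $\Omega_h$. It contains $(\operatorname{supp}\nabla\zeta)^3$. By (4) and Lemma 1(3), the middle term of (16) has modulus at most
$$\int_{\Omega'}\big(\lambda|\nabla\zeta|\sqrt e+C\Lambda^{-3}e\big).$$
By Young's inequality,
$$\lambda|\nabla\zeta|\sqrt e\le\begin{cases}\big(1-\frac2\Lambda\big)e+\dfrac{\lambda^2|\nabla\zeta|^2}{4(1-2/\Lambda)}&\text{off }V,\\[2mm]\dfrac e{2\Lambda}+\Lambda^3|\nabla\zeta|^2&\text{on }V.\end{cases}$$

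By Lemma 1(2), all these multiples of $e$ are absorbed by $\int_{\Omega'}(e-\lambda\zeta\nu)$. By Lemma 1(4), $V$ has area at most $C\Lambda^{-12}$ in each unit disc, so (15) gives $\Lambda^3\int_V|\nabla\zeta|^2=o(\Sigma)$. On each cell, $e-\lambda\zeta\nu=G_u$.

Proposition 6 and (14) now give
$$\begin{aligned}E(u,A';\Omega_h)\ge{}&\lambda\int_{\Omega_h}|B|+\sum_Q\big(M(Q)-C\operatorname{err}(Q)\big)-\lambda\|b'-B\|_{L^1(\Omega_h)}\\&-\Sigma\Big(\frac23\int_{\partial\Omega}|B_0|^{1/2}+C\sqrt\eta+o(1)\Big),\end{aligned}\tag{17}$$
where $M(Q)$ and $\operatorname{err}(Q)$ refer to $A'$.

### Step 4: the smoothing error in the constant case

We have $\ell^2\Lambda=\eta^{-2}\Sigma$. Cauchy–Schwarz first gives the rough bound
$$E(u,A';\Omega_h)\le E(u,A;\Omega_h)+C\ell\sqrt{\Lambda\mathcal M}\le(1+o(1))\Lambda|\Omega_h| .$$
In (16), the first term on the right is $(1+o(1))\Lambda|\Omega_h|$. By (14), the middle term is $O(\sqrt{\Sigma h\Lambda}+h\Lambda^{-2})=o(h\Lambda)$. The last term is therefore $o(h\Lambda)$, and Lemma 1(2) gives
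$$\int_{\Omega_h\setminus V}e=o(h\Lambda).$$

Hölder's inequality and the embedding $H^1\subset L^4$ on unit squares give
$$\int_V|a-a'|^2\le C\Lambda^{-6}\|a-a'\|_{H^1}^2.$$
Treating $V$ and its complement separately, we obtain
$$E(u,A';\Omega_h)-E(u,A;\Omega_h)\le2\int_{\Omega_h}|a-a'|\sqrt e=o\big(\ell\sqrt{\Lambda\mathcal M}\big)=o(\sqrt{\Sigma\mathcal M}).\tag{18}$$

### Step 5: conclusion

Recall that $E_{\rm g}=E(u,A;\Omega_h)+\mathcal M-1$. Combine (17) and (9) with (11) in the general case, and with (12) and (18) in the constant case. This gives
$$\begin{aligned}E_{\rm g}\ge{}&\int_{\Omega_h}F(B)-\Sigma\Big(\frac23\int_{\partial\Omega}|B_0|^{1/2}+C\sqrt\eta+o(1)\Big)-C\mathcal R\\&+\mathcal M-(C\eta+o(1))\sqrt{\Sigma\mathcal M}.\end{aligned}$$
The second line is at least $-(C\eta^2+o(1))\Sigma$. This proves (3).

Since $\eta$ is arbitrary and $\frac23\Sigma=h^{1/2}L^{3/2}/(3\sqrt2)$, the Theorem follows. ∎

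## 9. The Corollary and optimality of the range

*Proof of the Corollary.* Apply the Theorem on a disc with $B_0=1$ and $H=1$. It gives $E_{\rm g}=\kappa^2|\Omega|\hat f(1/\kappa)+o(\kappa)$. Comparing with (2), we find
$$\hat f(t)=\frac t2\ln\frac1t+c_*t+o(t)\qquad(t\to0).$$
Insert this expansion in the Theorem. The remaining error satisfies
$$h^{3/4}L^{1/2}\ln h=\big(h^{1/2}L^{3/2}\big)^{1/3}\big(h^{7/8}\ln^{3/2}h\big)^{2/3}=o\big(h^{1/2}L^{3/2}+h\big).\qquad∎$$

*The condition $H\gg\ln\kappa/\kappa$ is optimal.* Let $B_0\not\equiv0$ and $H=t\ln\kappa/\kappa$ with $t>0$ fixed, so that $h\sim t\Lambda$. For $\theta\in(0,1)$, apply Lemma 3(c) with $n=0$ to the field $(1-\theta)B\mathbf 1_{\Omega_h}$. Use the gauge in which the potential is $(1-\theta)A_B$ on $\Omega_h$.

Since $|A_B|\le C\sqrt h$, the competitor $(v,A_B)$ gives
$$E_{\rm g}\le(1-\theta)\Lambda h\int_\Omega|B_0|+C\theta^2h^2+o(\Lambda^2).$$
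By (6), $\kappa^2\int_\Omega\hat f(H|B_0|/\kappa)\sim\Lambda h\int_\Omega|B_0|$. Choosing $\theta$ small, we obtain
$$\limsup_{\kappa\to\infty}\frac{E_{\rm g}}{\kappa^2\int_\Omega\hat f(H|B_0|/\kappa)}<1 .$$
So even the leading-order formula fails, for every fixed $t$.
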